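\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\tab}[3]{\underset{#3}{\begin{array}{l}#1\\#2\end{array}}}
\newcommand{\edge}[1]{\overset{#1}{\longleftrightarrow}}

\begin{document}

\title[A short proof of the structure theorem]{Dual equivalence graphs: \\
  A short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of Assaf's theorem that a connected dual
  equivalence graph is the graph of dual Knuth moves on the standard
  Young tableaux of one shape. A pigeonhole argument on a single sign
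  replaces the construction of a covering and the study of its
  fibers. The proof never uses the axiom on three-color components,
  which is therefore redundant.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Many symmetric functions come with a positive expansion in Gessel's
fundamental quasisymmetric functions, when what one wants is a
positive expansion in Schur functions. Dual equivalence graphs,
introduced by Assaf \cite{Assaf2007,Assaf2015}, convert the first kind
of expansion into the second. One joins the terms by colored edges
that imitate Haiman's involutions on standard tableaux
\cite{Haiman1992}, and checks six axioms. Assaf's structure theorem
\cite[Theorem 3.7]{Assaf2015} then identifies each connected component
with the graph on the standard tableaux of one shape, so that each
component contributes one Schur function. In this paper, we give a
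short, self-contained proof of this theorem from weaker hypotheses.

Roberts \cite{Roberts2014} built on the theorem to obtain purely local
axioms, and Chmutov \cite{Chmutov2015} applied it to $W$-graphs of
type $A$. The only earlier proof we know is Assaf's, which is an
induction on the size $n$ of the tableaux. Deleting the edges of the
largest color breaks the graph into \emph{blocks}, whose vertices are
tableaux with the entry $n$ missing. Assaf restores that entry
\cite[Lemma 3.11]{Assaf2015}, uses the list of permitted three-color
components to obtain a covering of a standard graph
\cite[Theorem 3.13]{Assaf2015}, and describes the fibers of the
covering \cite[Corollary 3.14]{Assaf2015}. Finally axiom $6$, which
says that any two blocks are adjacent, shows that there is only one
sheet.

We begin in the same way, but use axiom $6$ early. An edge between two
blocks leaves the entries $1,\ldots,n-2$ in place and changes the last
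sign. So blocks whose shapes contain a given partition of $n-2$ must
disagree pairwise about one sign, and there can be at most two of
them. This forces the edge to exchange $n-1$ and $n$. No coverings,
fibers or three-color components are needed. In particular, the
three-color half of axiom $4$ follows from the other axioms, a fact we
have not found in the literature.

Several ingredients are borrowed, and we prove each of them
here. Propositions~\ref{prop:haiman} and \ref{prop:vogan} are due to
Haiman and Vogan. Lemmas~\ref{lem:extend} and \ref{lem:internal} are
shortened forms of \cite[Lemma 3.11]{Assaf2015} and of the first case
in the proof of \cite[Theorem 3.13]{Assaf2015}. The idea of
recognizing two cells from the corners between them comes from the
second case of that proof. What is new is the argument, in
Lemmas~\ref{lem:external} and \ref{lem:two}, that replaces the rest of
that case and the study of fibers. Our subject is the structure
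theorem and its corollaries; we do not revisit coverings that fail
axiom $6$, or the local criteria of \cite{Roberts2014} and
\cite[Section 4]{Assaf2015}.

Section~\ref{sec:preliminaries} collects the facts about tableaux that
we need. In Section~\ref{sec:deg}, we recall the axioms, state the
theorem with its consequences, and prove it.
Appendix~\ref{app:necessity} shows that the two-color half of axiom
$4$ cannot be discarded as well.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Partitions and tableaux}

We identify a partition with its Young diagram, drawn with the longest
row at the bottom. The \emph{content} of the cell in column $i$ and
row $j$ is $i-j$. We write $x \prec y$ if $x$ has smaller content than
$y$, and say that $z$ lies \emph{between} $x$ and $y$ if
$x \prec z \prec y$ or $y \prec z \prec x$. A \emph{corner} of a
partition is a cell whose removal leaves a partition, and an
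\emph{addable cell} is one whose addition gives a partition. Walking
along the boundary of the diagram, one meets the addable cells $a_p$
and the corners $c_p$ alternately:
\begin{equation}
  a_0 \prec c_1 \prec a_1 \prec \cdots \prec c_r \prec a_r .
  \label{e:interlace}
\end{equation}
Thus there is a corner between any two addable cells, and the set of
corners between them determines the pair.

Let $\SYT(\lambda)$ be the set of standard Young tableaux of shape
$\lambda$. All our tableaux are standard. We write $T|_k$ for the part
of $T$ with entries at most $k$, and we compare entries by comparing
the contents of their cells. Two entries on one diagonal differ by at
least $3$, so three consecutive entries always have distinct
contents. If some cell lies between $k+1$ and $k+2$, then these two
entries are not in adjacent cells. In that case exchanging them gives
another standard tableau, and both of their cells are addable to the
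shape of $T|_k$.

\subsection{Symmetric functions}

The \emph{signature} of a tableau $T$ of size $n$ is the vector
$\sigma(T) \in \{\pm1\}^{n-1}$ with $\sigma_k(T) = +1$ exactly when
the cell of $k$ has smaller content than the cell of $k+1$. For
$\sigma \in \{\pm1\}^{n-1}$, the \emph{fundamental quasisymmetric
  function} $Q_\sigma$ is the sum of the monomials
$x_{i_1}\cdots x_{i_n}$ with $i_1 \le \cdots \le i_n$ and with
$i_k < i_{k+1}$ whenever $\sigma_k = -1$. Gessel \cite{Gessel1984}
expanded the Schur functions as
\begin{equation}
  s_\lambda = \sum_{T \in \SYT(\lambda)} Q_{\sigma(T)} .
  \label{e:gessel}
\end{equation}
We use this only for Corollary~\ref{cor:positive}.

\subsection{Dual equivalence}

\begin{definition}[\cite{Haiman1992}]
  Let $T$ be a tableau of size $n$, and let $1<i<n$. If $i$ lies
  between $i-1$ and $i+1$, set $d_iT = T$. Otherwise one of $i \pm 1$
  lies between the other two entries, and $d_iT$ is obtained by
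  exchanging those two.
\end{definition}

Each $d_i$ is an involution of $\SYT(\lambda)$, and it moves $T$
exactly when $\sigma_{i-1}(T) \ne \sigma_i(T)$. If $|i-j| \ge 3$, then
$d_i$ and $d_j$ involve disjoint sets of entries, so they commute. A
\emph{$k$-word} is a product, possibly empty, of involutions from
$d_2,\ldots,d_{k-1}$. It acts on $T|_k$ and leaves all larger entries
in place.

\begin{proposition}[\cite{Haiman1992}]
  Any two tableaux of the same shape and of size $k$ are related by a
  $k$-word.
  \label{prop:haiman}
\end{proposition}

\begin{proof}
  By induction on $k$, this holds for tableaux with $k$ in the same
  corner. Let $x \ne y$ be corners. Both are addable to the partition
  obtained by deleting them, so that partition has a corner $z$
  between them. A tableau with $k-2,k-1,k$ in $z,y,x$, respectively,
  is sent by $d_{k-1}$ to one with $k$ in $y$.
\end{proof}

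In particular, in any tableau $T$, a $k$-word can move $k$ to any
corner of the shape of $T|_k$. The next fact goes back to Vogan
\cite{Vogan1979}; the same short proof appears in
\cite[Lemma 3.5]{Pylyavskyy2026}.

\begin{proposition}[\cite{Vogan1979}]
  If $S$ and $T$ are tableaux of size $k$ with
  $\sigma(gS) = \sigma(gT)$ for every $(k-1)$-word $g$, then $S=T$.
  \label{prop:vogan}
\end{proposition}

\begin{proof}
  By induction on $k$, we have $S|_{k-1} = T|_{k-1}$. If $k$ occupies
  different cells in $S$ and $T$, then this common tableau has a
  corner between them. A $(k-1)$-word $g$ that moves $k-1$ to this
  corner gives $\sigma_{k-1}(gS) \ne \sigma_{k-1}(gT)$.
\end{proof}

Lastly, we record when one more sign can be accounted for by one more
cell.

\begin{lemma}
  Let $\mu$ be a partition of $m \ge 1$, and let
  $f : \SYT(\mu) \to \{\pm1\}$. Suppose that $f(d_iS) \ne f(S)$ occurs
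  only when $i = m-1$ and $f(S) = -\sigma_{m-1}(S)$. Then $\mu$ has an
  addable cell $a$ such that, for every $S$, placing $m+1$ in $a$
  gives a tableau with last sign $f(S)$.
  \label{lem:extend}
\end{lemma}

\begin{proof}
  Since $(m-1)$-words preserve $f$, its value depends only on the
  corner $x$ that holds $m$; call this value $f(x)$. Given corners
  $x \prec y$, take $S$ with $m$ in $x$, with $m-1$ in $y$, and with
  $m-2$ between them, as in the proof of
  Proposition~\ref{prop:haiman}. Then $\sigma_{m-1}(S) = -1$, and
  $d_{m-1}S$ has $m$ in $y$. So $f(x) \ne f(y)$ forces $f(x) = +1$.
  Hence the corners with $f=+1$ all precede those with $f=-1$. By
  \eqref{e:interlace}, there is an addable cell $a$ with $f(x)=+1$
  exactly when $x \prec a$.
\end{proof}

\section{Dual equivalence graphs}
\label{sec:deg}

\subsection{The axioms}

For $1 \le n \le N$, a \emph{signed, colored graph of type $(n,N)$} is
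a finite vertex set $V$ with a signature
$\sigma(v) \in \{\pm1\}^{N-1}$ for each vertex $v$ and a set $E_i$ of
two-element subsets of $V$, the \emph{$i$-edges}, for each color
$1<i<n$. An edge \emph{changes} $\sigma_h$ if its ends differ in that
coordinate. An \emph{isomorphism} is a bijection of vertices that
preserves signatures and edges of each color.

For a partition $\lambda$ of $n$, the \emph{standard graph}
$\G_\lambda$ has type $(n,n)$, vertex set $\SYT(\lambda)$, and an
$i$-edge $\{T,d_iT\}$ whenever $d_iT \ne T$; see Figure~\ref{fig:32}.

\begin{figure}[ht]
  \begin{displaymath}
    \tab{3\;4}{1\;2\;5}{+-++} \edge{2,3}
    \tab{2\;4}{1\;3\;5}{-+-+} \edge{4}
    \tab{2\;5}{1\;3\;4}{-++-} \edge{2}
    \tab{3\;5}{1\;2\;4}{+-+-} \edge{3,4}
    \tab{4\;5}{1\;2\;3}{++-+}
  \end{displaymath}
  \caption{\label{fig:32}The standard graph $\G_{(3,2)}$, with
    signatures.}
\end{figure}

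We keep Assaf's numbering of the axioms, but separate the two halves
of axiom $4$.

\begin{definition}[{\cite[Definition 3.2]{Assaf2015}}]
  A signed, colored graph is a \emph{dual equivalence graph} if the
  following hold whenever the colors and signs named in them exist.
  \begin{itemize}
  \item[(ax$1$)] A vertex $v$ lies on exactly one $i$-edge if
    $\sigma_{i-1}(v) \ne \sigma_i(v)$, and on none otherwise.
  \item[(ax$2$)] An $i$-edge changes $\sigma_{i-1}$ and $\sigma_i$,
    and changes no $\sigma_h$ with $h<i-2$ or $h>i+1$.
  \item[(ax$3$)] If an $i$-edge changes $\sigma_{i-2}$, then
    $\sigma_{i-2} \ne \sigma_{i-1}$ at both ends. If it changes
    $\sigma_{i+1}$, then $\sigma_{i+1} \ne \sigma_i$ at both ends.
  \item[(ax$4$a)] Each component of $(V,E_{i-1} \cup E_i)$ is a single
    vertex, a path on three vertices with one edge of each color, or
    two vertices joined in both colors.
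  \item[(ax$4$b)] Each component of $(V,E_{i-2} \cup E_{i-1} \cup E_i)$,
    with its colors renamed $2,3,4$, is the colored graph underlying
    $\G_\lambda$ for a partition $\lambda$ of $5$.
  \item[(ax$5$)] If $|i-j| \ge 3$ and one can walk from $v$ to $w$
    along an $i$-edge and then a $j$-edge, then one can also do so
    along a $j$-edge and then an $i$-edge.
  \item[(ax$6$)] Within a component of $(V,E_2 \cup \cdots \cup E_i)$,
    one can walk from any vertex to any other using at most one
    $i$-edge.
  \end{itemize}
\end{definition}

The axioms pass to connected components, so the following statement
contains \cite[Theorem 3.7]{Assaf2015}.

\begin{theorem}
  Let $\G$ be a connected signed, colored graph of type $(n,n)$ that
  satisfies axioms $1$, $2$, $3$, $4\mathrm{a}$, $5$ and $6$. Then
  $\G \cong \G_\lambda$ for exactly one partition $\lambda$ of $n$,
  and the isomorphism is unique.
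  \label{thm:main}
\end{theorem}

We prove this in Section~\ref{sec:proof}. Summing \eqref{e:gessel}
over components gives the positivity theorem
\cite[Corollary 3.8]{Assaf2015}.

\begin{corollary}
  Let $\G$ be a graph of type $(n,n)$ that satisfies the axioms in
  Theorem~\ref{thm:main}, and let $\alpha$ be a statistic on its
  vertices that is constant on each component $\mathcal{C}$. Then
  \begin{displaymath}
    \sum_{v \in V} q^{\alpha(v)} Q_{\sigma(v)}
    = \sum_{\lambda} \Bigl( \sum_{\mathcal{C} \cong \G_\lambda}
    q^{\alpha(\mathcal{C})} \Bigr) s_\lambda ,
  \end{displaymath}
  so the left side is symmetric and Schur positive.
  \label{cor:positive}
\end{corollary}

The standard graphs satisfy all of the axioms
\cite[Proposition 3.3]{Assaf2015}. Our proof does not use this fact,
but together with the theorem it gives the following.

\begin{corollary}
  Axiom $4\mathrm{b}$ follows from the other axioms.
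\end{corollary}

\subsection{The structure theorem}
\label{sec:proof}

Fix $\G$ as in Theorem~\ref{thm:main}. By axiom $1$, we may define an
involution $d_i$ of $V$ that exchanges the ends of each $i$-edge and
fixes all other vertices. Thus $k$-words act on $V$ as well as on
tableaux. Axioms $4$a and $5$ enter only through the next lemma.

\begin{lemma}
  \label{lem:rules}
  \textup{(a)} If $|i-j| \ge 3$, then $d_i$ and $d_j$ commute on $V$.

  \textup{(b)} An $i$-edge that changes $\sigma_{i+1}$ is also an
  $(i+1)$-edge, and an $i$-edge that changes $\sigma_{i-2}$ is also an
  $(i-1)$-edge.
\end{lemma}

\begin{proof}
  (a) By axioms $1$ and $2$, each of $d_i,d_j$ preserves the set of
  vertices fixed by the other. So they commute at a vertex fixed by
  either one. At any other vertex, apply axiom $5$.

  (b) In the first case, both ends lie on $(i+1)$-edges by axioms $3$
  and $1$. Among the components in axiom $4$a, only the double edge
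  allows this. The second case is the same.
\end{proof}

We construct the isomorphism by induction on $n$. If $n \le 2$, there
are no edges, so $\G$ is a single vertex and is $\G_{(1)}$, $\G_{(2)}$
or $\G_{(1,1)}$. Let $n \ge 3$, and abbreviate $d_{n-1}$ to $d$. Note
that $d$ commutes with every $(n-3)$-word, both on $V$ and on
tableaux.

A \emph{block} is a component of $(V,E_2 \cup \cdots \cup E_{n-2})$.
With the last sign deleted, a block satisfies the hypotheses of the
theorem for $n-1$. So we may identify it with $\G_\mu$ for a partition
$\mu$ of $n-1$, which we call its \emph{shape}. By axioms $2$ and $3$,
Lemma~\ref{lem:extend} applies to the block with $m=n-1$ and
$f = \sigma_{n-1}$. It provides one cell in which to place $n$
throughout the block. Doing this for every block, we attach to each
vertex $v$ a tableau $T_v$ of size $n$ such that
\begin{equation}
  \sigma(T_v) = \sigma(v)
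  \qquad\text{and}\qquad
  T_{d_iv} = d_iT_v \quad\text{for } 1<i\le n-2 .
  \label{e:label}
\end{equation}
The main task is to show that $T_{dv} = dT_v$ as well.

If $dv = v$, this follows from \eqref{e:label} and axiom $1$.
Otherwise, $n-1$ is not the middle one of the entries $n-2,n-1,n$ of
$T_v$. Call $v$ \emph{internal} if the middle one is $n$, and
\emph{external} if it is $n-2$. For example, the blocks in
Figure~\ref{fig:32} are the first two and the last three vertices. The
second and third vertices are external, and the last two are internal.

\begin{lemma}
  If $v$ is internal, then $dv$ lies in the block of $v$, and
  $T_{dv} = dT_v$.
  \label{lem:internal}
\end{lemma}

\begin{proof}
  The cells of $n-2$ and $n-1$ are both addable to the shape of
  $T_v|_{n-3}$, so this shape has a corner between them. Choose an
  $(n-3)$-word $g$ that moves $n-3$ to that corner, and let $u = gv$.
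  In $T_u$, both $n-3$ and $n$ lie between $n-2$ and $n-1$. So
  $d_{n-2}$ and $d$ both act on $T_u$ by exchanging $n-2$ and $n-1$,
  and this exchange changes $\sigma_{n-1}$. By \eqref{e:label} and
  Lemma~\ref{lem:rules}(b), we have $du = d_{n-2}u$. Hence
  $dv = g^{-1}d_{n-2}\,gv$ lies in the block of $v$, and
  $T_{dv} = g^{-1}d_{n-2}T_u = g^{-1}dT_u = dT_v$.
\end{proof}

\begin{lemma}
  If $v$ is external, then so is $w = dv$. Moreover,
  $T_v|_{n-2} = T_w|_{n-2}$, and the blocks of $v$ and $w$ have
  different shapes.
  \label{lem:external}
\end{lemma}

\begin{proof}
  If $w$ were internal, then $T_v = dT_w$ by Lemma~\ref{lem:internal},
  and $v$ would be internal too. So $w$ is external.

  We claim that the edge $\{v,w\}$ changes none of
  $\sigma_1,\ldots,\sigma_{n-3}$. By axiom $2$, only $\sigma_{n-3}$ is
  in question. If it changed, then $w = d_{n-2}v$ by
  Lemma~\ref{lem:rules}(b), and so $T_w = d_{n-2}T_v$. Now $d_{n-2}$
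  fixes $n$, and it either fixes $n-1$ or exchanges it with $n-2$,
  which lies on the same side of $n$ in $T_v$. So the edge would not
  change $\sigma_{n-1}$, contrary to axiom $2$.

  For every $(n-3)$-word $g$, the vertex $gv$ is external and
  $d(gv) = gw$. By the claim, the signatures of $gT_v$ and $gT_w$
  agree in their first $n-3$ coordinates.
  Proposition~\ref{prop:vogan} now gives $T_v|_{n-2} = T_w|_{n-2}$.
  Since the edge $\{v,w\}$ changes $\sigma_{n-2}$, the entry $n-1$
  occupies different cells in $T_v$ and $T_w$. So the two blocks have
  different shapes.
\end{proof}

We come to the pigeonhole argument.

\begin{lemma}
  Distinct blocks have distinct shapes, and each partition $\rho$ of
  $n-2$ is contained in the shapes of at most two blocks.
  \label{lem:two}
\end{lemma}

\begin{proof}
  Let $B \ne B'$ be blocks, with shapes $\mu$ and $\mu'$. By axiom
  $6$, there is an $(n-1)$-edge $\{v,w\}$ with $v \in B$ and
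  $w \in B'$. By Lemma~\ref{lem:internal}, $v$ is external. By
  Lemma~\ref{lem:external}, we have $\mu \ne \mu'$, and
  $T_v|_{n-2} = T_w|_{n-2}$ has shape $\mu \cap \mu'$.

  In a block whose shape contains $\rho$, consider the vertices $u$
  for which $T_u|_{n-2}$ has shape $\rho$. They all have $n-1$ in the
  same cell and $n$ in the same cell, so they share one value of
  $\sigma_{n-1}$. Call this the sign of the block. If $\mu$ and $\mu'$
  both contain $\rho$, then $\rho = \mu \cap \mu'$, so the signs of
  $B$ and $B'$ are $\sigma_{n-1}(v)$ and $\sigma_{n-1}(w)$. These
  differ by axiom $2$. Thus distinct blocks have distinct signs, and
  there are only two signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We first show that $T_{dv} = dT_v$ when $v$ is external. Let $B$ and
  $B'$ be the blocks of $v$ and $w = dv$, and let $\rho$ be the shape
  of $T_v|_{n-2} = T_w|_{n-2}$. Say that $n-1,n$ occupy the cells
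  $x,y$ in $T_v$ and the cells $x',y'$ in $T_w$, respectively. Since
  $v$ and $w$ are external, all of these cells are addable to $\rho$.

  Let $z$ be a corner of $\rho$ between $x$ and $y$. Some $u \in B$
  has $n-2,n-1,n$ in $z,x,y$, and this $u$ is external. By
  Lemma~\ref{lem:external}, $du$ lies in a block other than $B$ whose
  shape contains $\rho$. By Lemma~\ref{lem:two}, that block is $B'$.
  Since $T_{du}|_{n-2} = T_u|_{n-2}$, it follows that $T_{du}$ has
  $n-2,n-1,n$ in $z,x',y'$. As $du$ is external, $z$ lies between $x'$
  and $y'$. By symmetry, the pairs $\{x,y\}$ and $\{x',y'\}$ have the
  same corners of $\rho$ between them, so they are equal by
  \eqref{e:interlace}. But $x \ne x'$, because $B$ and $B'$ have
  different shapes. Hence $x'=y$ and $y'=x$, that is, $T_w = dT_v$.

  The map $v \mapsto T_v$ therefore preserves signatures and commutes
  with every $d_i$. Since $\G$ is connected, its image lies in a
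  single $\SYT(\lambda)$, and by Proposition~\ref{prop:haiman} the
  image is all of $\SYT(\lambda)$. The map is injective on each block,
  and distinct blocks have distinct shapes, so it is injective. Thus
  it is an isomorphism from $\G$ to $\G_\lambda$.

  Finally, if $v \mapsto T'_v$ is an isomorphism from $\G$ to any
  standard graph, then $\sigma(gT'_v) = \sigma(gv) = \sigma(gT_v)$ for
  every $n$-word $g$. By Proposition~\ref{prop:vogan}, $T'_v = T_v$.
  So both $\lambda$ and the isomorphism are unique.
\end{proof}

The version for longer signatures \cite[Corollary 3.12]{Assaf2015}
follows quickly.

\begin{corollary}
  Let $\G$ be a connected graph of type $(n,N)$ that satisfies the
  axioms in Theorem~\ref{thm:main}. Then, for a unique partition
  $\lambda$ of $n$, the graph $\G$ is isomorphic to $\G_\lambda$ with
  its signatures computed after one fixed skew tableau with entries
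  $n+1,\ldots,N$ is adjoined to every vertex.
\end{corollary}

\begin{proof}
  Truncate the signatures, and use Theorem~\ref{thm:main} to identify
  $V$ with $\SYT(\lambda)$. If $N>n$, then Lemma~\ref{lem:extend},
  with $m=n$ and $f=\sigma_n$, gives a cell for $n+1$. By axiom $2$,
  each $\sigma_h$ with $h>n$ is constant on $V$. For
  $h = n+1,\ldots,N-1$ in turn, place $h+1$ at the end of the first
  row if $\sigma_h = +1$, and at the top of the first column
  otherwise.
\end{proof}

\appendix

\section{Necessity of the two-color axiom}
\label{app:necessity}

An example of Musiker \cite[Appendix B]{Assaf2015} shows that axiom
$6$ cannot be omitted from Theorem~\ref{thm:main}. Neither can axiom
$4$a. The graph of type $(4,4)$ given by
\begin{displaymath}
  ({-}{+}{+}) \edge{2} ({+}{-}{+}) \edge{3} ({-}{+}{-}) \edge{2} ({+}{-}{-})
\end{displaymath}
satisfies axioms $1$, $2$, $3$, $5$ and $6$. It is not a standard
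graph, since no partition of $4$ has exactly four standard tableaux.

\end{document}
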